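\documentclass{amsart}

\usepackage{mathptmx, amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theoremx}{\bf Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lemma}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{\bf Remark}
\newtheorem{question}[thm]{\bf Question}
\numberwithin{equation}{section}

\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}

\begin{document}

\title{Symmetric matrices and Tor-persistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lyle, Monta\~no, and Sather-Wagstaff proved that a finitely generated module $M$
over a commutative Noetherian local ring $(R,\m)$ with $\m^3=0$ is free if
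$\Tor_i^R(M,M)=0$ for $2\ls i\ls 5$, so that such rings are Tor-persistent. We
give a short proof that uses only basic properties of Tor and the fact that the
symmetric matrices take up more than half the dimension of the space of square
matrices. The proof needs the vanishing only for $i=2,3$, and an example shows
that neither of these two conditions can be dropped.
\end{abstract}

\keywords{Tor-persistence, radical cube zero, symmetric matrices}
\subjclass[2020]{13D07, 13C10, 13D02}

\maketitle

\section{Introduction}

A recurring problem in commutative algebra is to decide how much of a module is
controlled by its homology against itself. For $\Ext$, the guiding statement is
the conjecture of Auslander and Reiten \cite{AR75}. For $\Tor$, it is the
following question of Avramov, Iyengar, Nasseh, and Sather-Wagstaff.

\begin{question}[\cite{AINS}]\label{question}
Is the projective dimension of a finitely generated module $M$ over a
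commutative Noetherian ring $R$ finite whenever $\Tor^R_i(M,M)$ is zero for all
large $i$?
\end{question}

One calls $R$ \emph{Tor-persistent} when the answer is yes for every $M$.
Complete intersections and Golod rings have this property; see \cite{AINS} for
these and other examples. Lyle, Monta\~no, and Sather-Wagstaff added the local
rings with $\m^3=0$ to the list, by showing that over these rings the vanishing
of $\Tor_i^R(M,M)$ for $2\ls i\ls 5$ makes $M$ free \cite[Theorem 2.1]{LMSW}.
Their proof has three stages. A theorem of Huneke, \c{S}ega, and Vraciu
\cite[Theorem 2.5]{HSV} first relates the Betti numbers of $M$ to the type and
embedding dimension of $R$. A dimension count in an exterior square then shows
that $R$ is a complete intersection of codimension two. That case is settled by
a rigidity theorem of Jorgensen \cite{Jo99} and the support theory of Avramov
and Buchweitz \cite{AB00}.

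The purpose of this note is to give a direct proof, which uses none of these
results and needs only two of the four vanishing conditions (see
Theorem~\ref{main} and Corollary~\ref{persistent}).

\begin{theoremx}\label{introA}
Let $(R,\m)$ be a local ring with $\m^3=0$ and let $M$ be a finitely generated
$R$-module. If $\Tor_2^R(M,M)=\Tor_3^R(M,M)=0$, then $M$ is free. Consequently,
$R$ is Tor-persistent.
\end{theoremx}

Passing to syzygies, one may replace the degrees $2,3$ by $n,n+1$ for any even
$n\gs 2$. Our second result, which plays no part in the proof of the first, shows
that the parity matters and that one degree is never enough (see
Theorem~\ref{sharp}).

\begin{theoremx}\label{introB}
There is a Gorenstein local ring $(R,\m)$ with $\m^3=0$ that has, for each odd
$n\gs 1$, a nonfree finitely generated module $M$ with
$\Tor_n^R(M,M)=\Tor_{n+1}^R(M,M)=0$.
\end{theoremx}

The proof of Theorem~\ref{introA} works with the space $V$ of square matrices,
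of a suitable size, with entries in $\m/\m^2$. The relations on the first syzygy
of $M$ determine a subspace $U$ of $V$. The vanishing of $\Tor_2$ gives
$U+U^\T=V$, and that of $\Tor_3$ gives $U\cap U^\T=0$. But no subspace is
complementary to its own transpose, because there are too many symmetric
matrices.

The idea of playing the symmetry of a tensor square against a dimension count
comes from \cite{LMSW}, where it is applied inside the socle of a free module.
What is new here is to apply it modulo $\m^2$, where it gives a contradiction at
once. Our use of $\Tor_2$ is the argument of \cite[Lemma 1.4(2)]{HSV}, which we
repeat. When $M$ is the canonical module, the freeness assertion of
Theorem~\ref{introA} is part of \cite[Theorem 2.10]{HSV}, and the proof given
there contains a numerical counterpart of the equality $V=U\oplus U^\T$. The
results of \cite[Section 3]{LMSW} on graded rings are independent of the
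theorem considered here, and we do not discuss them.

Throughout, $(R,\m,k)$ is a commutative Noetherian local ring, modules are
finitely generated, and tensor products are taken over $R$. Elements of $R^b$
are column vectors. We write $A^\T$ for the transpose of a matrix $A$, and
$P^\T=\{A^\T \mid A\in P\}$ for a set $P$ of matrices. The $j$th syzygy of $M$
in a minimal free resolution is denoted $\Omega^jM$.

\section{Two Vanishing Tors over Rings with Radical Cube Zero}

We begin with the matrix form of the familiar formula
$\Tor_1^R(R/I,R/J)\cong (I\cap J)/IJ$.

\begin{lemma}\label{matrices}
Let $L$ be a submodule of $F=R^b$ and set $N=F/L$. Let $G$ be the module of
$b\times b$ matrices over $R$, let $P\subseteq G$ consist of the matrices whose
columns lie in $L$, and let $Z\subseteq G$ be generated by the matrices $uv^\T$
with $u,v\in L$. Then
\[
N\otimes N\cong G/(P+P^\T)
\qquad\text{and}\qquad
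\Tor_1^R(N,N)\cong (P\cap P^\T)/Z.
\]
\end{lemma}

\begin{proof}
The map $u\otimes v\mapsto uv^\T$ identifies $F\otimes F$ with $G$, and its
submodules $L\otimes F$ and $F\otimes L$ with $P$ and $P^\T$. By right
exactness, $L\otimes N\cong P/Z$ and $F\otimes N\cong G/P^\T$. So the middle map
in the exact sequence
\[
0\to \Tor_1^R(N,N)\to L\otimes N\to F\otimes N\to N\otimes N\to 0
\]
is the natural map $P/Z\to G/P^\T$. Take its cokernel and kernel.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Suppose $\m^3=0$. If $M$ is an $R$-module with
$\Tor_2^R(M,M)=\Tor_3^R(M,M)=0$, then $M$ is free.
\end{thm}

\begin{proof}
Suppose $M$ is not free. Write $M=R^a/N$ with $0\ne N\subseteq \m R^a$, and
$N=R^b/L$ with $L\subseteq \m R^b$. Then $b$ and $e=\dim_k\m/\m^2$ are positive.
As $\m^3=0$, we have $\m^2N=0$, that is, $\m^2R^b\subseteq L$. In the notation
of Lemma~\ref{matrices}, it follows that
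\[
Z\subseteq \m^2G\subseteq P\subseteq \m G .
\]
Thus $U=P/\m^2G$ is a subspace of $V=\m G/\m^2G$, the $k$-vector space of
$b\times b$ matrices with entries in $\m/\m^2$.

Since $\Tor_1^R(M,N)\cong\Tor_2^R(M,M)=0$, the map $N\otimes N\to R^a\otimes N$
is injective. Its image lies in $\m(R^a\otimes N)$, which is killed by $\m$
because $\m^2N=0$. Hence $\m(N\otimes N)=0$. By Lemma~\ref{matrices} this means
$\m G\subseteq P+P^\T$, so
\begin{equation}\label{sum}
U+U^\T=V.
\end{equation}
Since $\Tor_1^R(N,N)\cong\Tor_3^R(M,M)=0$, Lemma~\ref{matrices} gives
$P\cap P^\T=Z\subseteq\m^2G$, so
\begin{equation}\label{meet}
U\cap U^\T=0.
\end{equation}

By \eqref{sum}, we have $\dim_kU\gs\frac12\dim_kV$. The symmetric matrices in
$V$ form a subspace of dimension $\frac12eb(b+1)>\frac12eb^2=\frac12\dim_kV$.
Therefore $U$ contains a nonzero symmetric matrix. This matrix also lies in
$U^\T$, contradicting \eqref{meet}.
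\end{proof}

Theorem~\ref{main} contains \cite[Theorem 2.1]{LMSW}. Note that the proof is the
same in every characteristic, and that $R$ need not contain a field. The next
corollary completes the proof of Theorem~\ref{introA}.

\begin{cor}\label{persistent}
Suppose $\m^3=0$. If $\Tor_n^R(M,M)=\Tor_{n+1}^R(M,M)=0$ for some even $n\gs2$,
then $M$ is free. In particular, $M$ is free if $\Tor_i^R(M,M)=0$ for three
consecutive positive values of $i$, and $R$ is Tor-persistent.
\end{cor}

\begin{proof}
Write $n=2j+2$. For $i\gs1$ we have
$\Tor_i^R(\Omega^jM,\Omega^jM)\cong\Tor_{i+2j}^R(M,M)$, so $\Omega^jM$ is free
by Theorem~\ref{main}. Thus $M$ has finite projective dimension, and over an
Artinian local ring such a module is free.
\end{proof}

\section{Sharpness of the Vanishing Conditions}

In this section $k$ is any field, and $R$ is the commutative $k$-algebra with
basis $1$, $x_{11}$, $x_{12}$, $x_{21}$, $x_{22}$, $s$ and multiplication
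\[
x_{ij}x_{pq}=\delta_{iq}\delta_{jp}\,s,\qquad sx_{ij}=s^2=0,
\]
where $\delta$ is the Kronecker symbol. This ring is local with $\m^2=ks$ and
$\m^3=0$. Multiplication is a nondegenerate pairing on the span of the $x_{ij}$,
so the socle of $R$ is $ks$ and $R$ is Gorenstein. The following statement
implies Theorem~\ref{introB}.

\begin{thm}\label{sharp}
For each odd $n\gs1$ there is a nonfree $R$-module $M$ such that
$\Tor_n^R(M,M)=\Tor_{n+1}^R(M,M)=0$.
\end{thm}

\begin{proof}
First let $n=1$. Let $c_1,c_2$ be the columns of the matrix $X=(x_{ij})$, let
$L\subseteq R^2$ be the submodule they generate, and set $M=R^2/L$. As
$0\ne L\subseteq\m R^2$, the module $M$ is not free. Define $G$, $P$, and $Z$
from $L$ as in Lemma~\ref{matrices}. If $e_1,e_2$ is the standard basis of
$R^2$, then
\begin{equation}\label{products}
x_{pq}c_j=\delta_{jp}\,se_q
\qquad\text{and}\qquad
c_jc_l^\T=s\,e_le_j^\T .
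\end{equation}

By the first formula, $\m(L\otimes L)$ is generated by the elements
$se_q\otimes c_l$. Choosing $j\ne l$, we find
\[
se_q\otimes c_l=x_{jq}c_j\otimes c_l=c_j\otimes x_{jq}c_l=0.
\]
So the four elements $c_j\otimes c_l$ span $L\otimes L$ over $k$. By the second
formula in \eqref{products}, their images in $G$ form a basis of $\m^2G$. Hence
$Z=\m^2G$, and the composite $L\otimes L\to R^2\otimes L\to G$ is injective. The
kernel of the first of these maps is $\Tor_1^R(M,L)\cong\Tor_2^R(M,M)$, which is
therefore zero.

Next, let $B\in P\cap P^\T$, and write $B=XA$ with $A=(a_{ij})\in G$. Take
$i\ne p$. Modulo $\m^2$, the entry $B_{ip}=x_{i1}a_{1p}+x_{i2}a_{2p}$ lies in
the $k$-span of $x_{i1},x_{i2}$. Since $B^\T\in P$, it also lies in the $k$-span
of $x_{p1},x_{p2}$. These spans meet in zero, so $a_{1p},a_{2p}\in\m$. This
holds for $p=1,2$, whence $B\in\m^2G=Z$. Lemma~\ref{matrices} now gives
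$\Tor_1^R(M,M)=0$.

Finally, suppose a module $M$ has the required properties for some odd $n$. As
$R$ is Artinian and Gorenstein, there is an exact sequence
$0\to M\to R^t\to M'\to 0$. The module $M'$ is not free, for otherwise the
sequence would split and $M$ would be free. Since
$\Tor_{i+2}^R(M',M')\cong\Tor_i^R(M,M)$ for $i\gs1$, the module $M'$ has the
required properties for $n+2$. We conclude by induction.
\end{proof}

\begin{remark}
The cases $n=1$ and $n=3$ show that neither vanishing condition can be removed
from Theorem~\ref{main}. The situation for $\Ext$ is different: over a
Gorenstein local ring with $\m^3=0$, the vanishing of $\Ext_R^i(M,M)$ for a
single $i>0$ already implies that $M$ is free \cite[Theorem 4.1(2)]{HSV}.
\end{remark}

\end{document}
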